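# Which twisted Reed–Solomon codes are GRS? A sharp rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beelen, Puchinger and Rosenkilde proved that twisted Reed–Solomon codes of rate below 1/2, with interior and non-adjacent hooks, are not generalized Reed–Solomon (GRS) codes. We give necessary and sufficient conditions, valid at low and high rate, for a twisted code to be GRS. For a twist matrix of rank $r$ they apply when $\min(k,n-k)\ge 3r+3$, and for long codes when $\min(k,n-k)\ge 2r+2$. Both thresholds are optimal for every $r$. The proof rests on a rigidity theorem for two GRS codes that share a large subcode.

## 1. Introduction

Let $\alpha=(\alpha_1,\dots,\alpha_n)$ consist of distinct elements of $\mathbb F_q$, and write $\mathrm{ev}(f)=(f(\alpha_i))_i$. For a $k\times(n-k)$ matrix $L$, put
$$p_h=X^h+\sum_{t=1}^{n-k}L_{h,t}X^{k-1+t}\quad(0\le h<k),\qquad \mathcal P=\langle p_0,\dots,p_{k-1}\rangle,\qquad C=\mathrm{ev}(\mathcal P).$$
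The code $C$ is the twisted Reed–Solomon code of [1]. We use the following terms.

- The *number of twists* $\ell$ is the number of nonzero entries of $L$, and the *rank* is $r=\operatorname{rank}L\le\ell$.
- An index $h\in\{0,\dots,k-1\}$ is a *hook* if row $h$ of $L$ is nonzero, and a *non-hook* otherwise.
- The *largest twist* $\tau$ is the index of the last nonzero column of $L$.

We extend scalars to $K=\overline{\mathbb F}_q$ and allow $\infty$ as an evaluation point of a GRS code. Extending scalars does not affect whether a code is GRS, by the Cauchy-matrix criterion recalled in [1, §VI-B]: an MDS code with generator matrix $[I\mid M]$ is GRS exactly when the entrywise inverse of $M$ has rank at most 2.

### Previous results

The main inequivalence theorem of [1, §VI-A] says that $C$ is not GRS if $L\ne0$, $k<n/2$, every hook satisfies $1<h<k-2$, and no two hooks are adjacent. In [1, §VI-B] it is shown that, for a fixed twist pattern and fixed $\alpha$, either all MDS members are GRS or the GRS members lie on a hypersurface. That result does not decide which alternative holds.

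The later results known to me concern particular shapes of $L$.

- Zhu and Liao [2] show that almost all single-twist codes of rate above $1/2$ are non-GRS.
- Hu, Wang, Li, Zeng and Tang [3] study general $L$. They prove non-GRS for $n\ge2k$ when $L$ is a triangular block in the lower left corner.
- Liang, Jia, Huang, Liao and Tang [4] prove non-GRS when $k-1$ is the only hook and $2k>n>k+\tau+1$.
- Wang, Liu and Luo [5] treat two special families, with hooks $0$ and $k-1$.

### New results

Put $\kappa=\min(k,n-k)$ and consider the condition
$$\kappa\ge3r+3,\qquad\text{or}\qquad \kappa\ge2r+2\ \text{ and }\ n\ge(2r+1)^2+2.\tag{$\star_r$}$$
It implies $(\star_{r'})$ for all $r'\le r$.

**Theorem 1.** Let $L$ have rank $r\ge1$, and assume $(\star_r)$.

**(a)** Suppose there are two consecutive non-hooks. If $C$ is GRS, then the non-hooks form an interval and $\tau\ge n-k-1$, with $\tau=n-k$ if $0\notin\alpha$. Moreover, if $0\notin\alpha$, then $C$ is GRS if and only if
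$$C=\mathrm{ev}\big(X^sb^{-1}K[X]_{<k}\big)$$
for some $0\le s\le r$ and some polynomial $b$ of degree at most $r$ with no root in $\alpha$.

**(b)** Suppose $\tau\le n-k-2r$, with arbitrary hooks. Then $C$ is GRS if and only if $\mathcal P=aK[X]_{<k}$ for a polynomial $a$ of degree $r$ with no root in $\alpha$.

**(c)** For every $r\ge1$, part (a) fails for some code with $\kappa=3r+2$, and part (b) fails for arbitrarily long codes with $\kappa=2r+1$.

If $k\ge2\ell+2$, one of the pairs $\{0,1\},\{2,3\},\dots$ contains no hook. So part (a) gives the following.

**Corollary 2.** A code with $\ell\ge1$ twists that satisfies $(\star_\ell)$ is non-GRS whenever $\tau\le n-k-2$. It is also non-GRS whenever some hook lies between two non-hooks. This holds for all evaluation points and all nonzero twist coefficients.

For one twist we determine all the exceptions. Write $G=\prod_i(X-\alpha_i)=\sum_jG_jX^j$ and $\sigma=\sum_i\alpha_i$.

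**Theorem 3.** Let $4\le k\le n-4$ and $n\ge11$. Let $C$ have the single twist $p_h=X^h+\eta X^{k-1+t}$, with $\eta\neq0$.

If $h\ne0$ or $0\notin\alpha$, then $C$ is GRS if and only if
$$t=n-k,\qquad G_{k+1}=\dots=G_{n-2}=0,\qquad G(\sigma)\ne0,$$
and either $h=k-1$ and $\eta G_k=1$, or $h=0$ and $\eta G_0=-\sigma$.

If $h=0$ and $0\in\alpha$, then $C$ is GRS if and only if its puncturing at $0$ equals $\mathrm{ev}(Xb^{-1}K[X]_{<k})$ for some $b$ of degree at most 1 that vanishes at no nonzero $\alpha_i$.

Exceptions do occur. For example, take $h=k-1$, $t=n-k$, and let $\alpha$ be the roots of a separable trinomial $X^n+\eta^{-1}X^k+c$ with $c\ne0$.

These results come from a theorem about GRS codes alone. Let $S_j$ be the space of forms of degree $j$ in $X,Z$, identified with $K[X]_{\le j}$ by setting $Z=1$. Represent points of $\mathbb P^1$ by $(x,1)$ or $(1,0)$. Consider two $[n,k]$ GRS codes
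$$A=\{(v_if(P_i))_i:f\in S_{k-1}\},\qquad B=\{(w_ig(Q_i))_i:g\in S_{k-1}\}.$$
For $c\in V=A\cap B$, let $f_c$ and $g_c$ be the forms that represent $c$ in $A$ and in $B$. Applying a Möbius transformation to all the $Q_i$, and adjusting the $w_i$, leaves $B$ unchanged.

**Theorem 4 (rigidity).** Suppose $\dim V=k-r$, where $r\ge0$ and $(\star_r)$ holds. After a Möbius transformation of the $Q_i$, there are coprime forms $a,b$ of equal degree $d\le r$ and a subspace $U\subseteq S_{k-1-d}$ of codimension $r-d$ such that
$$\{(f_c,g_c):c\in V\}=\{(au,bu):u\in U\}.$$
Moreover, $Q_i=P_i$ and $v_ia(P_i)=w_ib(P_i)$ for all $i$ outside a set $E$ of at most $2r-d$ positions.

The case $r=0$ is the classical uniqueness of evaluation points [6]. The theorem also separates twisted codes from one another, a question examined in [1] by computer for $q\le13$.

**Corollary 5.** Suppose two twisted codes over $\mathbb F_q$, of ranks $r_1$ and $r_2$, are monomially equivalent, and that $(\star_{r_1+r_2})$ holds. Then an element of $\mathrm{PGL}_2(\mathbb F_q)$ matches their evaluation sets, apart from at most $2(r_1+r_2)$ points of each. Consequently, for $9\le k\le n-9$ there are at least $q^{-11}\binom{\lfloor q/2\rfloor}{n}$ pairwise inequivalent non-GRS MDS twisted $[n,k]$ codes.

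**Sources of ideas.** Viewing a twisted code through its intersection with a GRS code is the "quasi-GRS" viewpoint of [7]. Recovering a curve from its quadratic relations goes back to Castelnuovo; see [8] for codes. Step 1 below is Sylvester's apolarity argument, and Step 2 is a sunflower argument.

## 2. A lemma on quadratic relations

**Lemma 6.** Let $F\subseteq S_{k-1}$ have codimension $r$, with $k\ge3r+3$. Let $(z_y)$ be an infinite family of linear functionals on $F$ such that:

1. for each $y$ there is a functional $\Lambda_y$ on $S_{2k-2}$ with $\Lambda_y(ff')=z_y(f)z_y(f')$ for all $f,f'\in F$;
2. each nonzero $f\in F$ satisfies $z_y(f)=0$ for only finitely many $y$.

Then for all but finitely many $y$, the functional $z_y$ is a scalar multiple of evaluation at a point of $\mathbb P^1$.

*Proof.* Suppose not. Passing to an infinite subfamily, assume that no $z_y$ is a multiple of an evaluation. For a nonzero form $D$, put
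$$F(D)=\{f\in F:D\mid f\},\qquad \nu(D)=\dim F/F(D).$$
Restricting a symmetric bilinear form to a subspace of codimension $e$ lowers its rank by at most $2e$. In particular:

(†) If a nondegenerate form has rank at most 1 on a subspace of codimension $e$, then that subspace has dimension at most $e+1$.

**Step 1: a form attached to each $y$.** The bilinear form $\langle p,p'\rangle=\Lambda_y(pp')$ on $S_{k-1}$ has rank at most 1 on $F$. Hence its rank $\rho$ is at most $2r+1<k$. Let $N\ne0$ be its radical, let $D_y=\gcd N$, and put $j=k-1-\deg D_y$.

Since $K$ is infinite, the space $D_y^{-1}N\subseteq S_j$ contains two nonzero coprime forms $p,p'$ (constants if $j=0$). The space $pS_{k-1}+p'S_{k-1}$ has dimension $2k-(k-j)$, so it equals $S_{k-1+j}$. Therefore $\Lambda_y$ kills every multiple of $D_y$. It follows that $N=D_yS_j$ and $\deg D_y=\rho$.

The induced form on $R=S_{k-1}/N$ is nondegenerate. The image $\bar F$ of $F$ in $R$ has dimension $\nu(D_y)$ and codimension $e=\rho-\nu(D_y)\le r$. By (†),
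$$\nu(D_y)\le e+1\le r+1<\dim F.\tag{1}$$
So $F(D_y)\ne0$. The functional $z_y$ kills this space, because $z_y(f)^2=\Lambda_y(f^2)$. By hypothesis 2, each form, up to scalars, occurs as $D_y$ for only finitely many $y$.

**Step 2: a sunflower.** We may assume that $\rho$ and $e$ do not depend on $y$. Let $D_0$ be a form of largest degree that divides $D_y$ for infinitely many $y$, and keep only those $y$. Write $D_y=D_0M_y$.

By Step 1, $m=\deg M_y\ge1$. By maximality of $D_0$, each linear form divides only finitely many $M_y$. So we can select an infinite sequence $M_1,M_2,\dots$ of these forms such that $D_0,M_1,M_2,\dots$ are pairwise coprime. The numbers
$$\gamma=\nu(D_0M_i)-\nu(D_0),\qquad \delta=m-\gamma$$
do not depend on $i$.

**Step 3: we claim that**
$$\gamma\le\delta+1,\qquad 1\le\delta\le e.\tag{2}$$
Fix $i$, with its functional $z$ and its space $R$. Let $R'$ and $R''$ be the images in $R$ of the multiples of $D_0$ and of $M_i$. They have dimensions $m$ and $\rho-m$, they meet trivially, and they are orthogonal. So $R'$ is nondegenerate.

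The space $\bar F\cap R'$ is the image of $F(D_0)$. It has dimension $\gamma$ and codimension $\delta$ in $R'$. Hence $0\le\delta\le e$, and $\gamma\le\delta+1$ by (†).

Suppose $\delta=0$. Then $m=\gamma=1$, and some $f\in F(D_0)$ spans $R'$. Thus $z(f)^2=\langle f,f\rangle\ne0$. For $f'\in F(M_i)$ we have $z(f)z(f')=0$, so $z(f')=0$. Hence $z$ is a multiple of evaluation at the root of $M_i$, contrary to assumption. This proves (2).

**Step 4: the contradiction.** Put $E_j=D_0M_1\cdots M_j$. Then $F(E_j)$ is an intersection of $j$ subspaces of codimension $\gamma$ in $F(D_0)$. Therefore
$$\nu(E_j)\le\nu(E_1)+(j-1)\gamma,\qquad \deg E_j-\nu(E_j)\ge e+(j-1)\delta.\tag{3}$$
Take the least $j$ with $e+(j-1)\delta>r$. Then $j\ge2$ and $e+(j-2)\delta\le r$. By (2), also $\delta+j-2\le r$. Now (1), (2) and (3) give
$$\nu(E_j)\le e+1+(j-1)(\delta+1)=[e+(j-2)\delta]+[\delta+j-2]+2\le2r+2<k-r.$$
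So $F(E_j)\ne0$. In particular $\deg E_j<k$, and
$$k-r-\nu(E_j)=\dim F(E_j)\le k-\deg E_j.$$
Thus $\deg E_j-\nu(E_j)\le r$. This contradicts (3) and the choice of $j$. ∎

## 3. Proof of Theorem 4

Say that $A$ and $B$, with their given points, are *aligned* if
$$f_cg_{c'}=f_{c'}g_c\qquad\text{for all }c,c'\in V.$$
An MDS code with $0<k<n$ is indecomposable, so its only diagonal automorphisms are scalars. The points of a GRS code therefore determine its multipliers up to a common scalar. Hence alignment depends only on the codes and their points. It is preserved when one Möbius transformation is applied to both lists of points.

**Lemma 7.** If $k\le n/2$ and $(\star_r)$ holds, then $A$ and $B$ are aligned after a Möbius transformation of the $Q_i$.

*Proof.* Let $F=\{f_c:c\in V\}$, a subspace of codimension $r$ in $S_{k-1}$.

**Case I: $k\ge3r+3$.** For $y\in\mathbb P^1$, define $z_y(f_c)=g_c(y)$. Hypothesis 2 of Lemma 6 is clear.

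Since $n>2k-2$, the map $g\mapsto(w_i^2g(Q_i))_i$ is injective on $S_{2k-2}$. Choose a functional $\theta_y$ on $K^n$ that sends this vector to $g(y)$ for every $g\in S_{2k-2}$. Put $\Lambda_y(f)=\theta_y\big((v_i^2f(P_i))_i\big)$. Then
$$\Lambda_y(f_cf_{c'})=\theta_y\big((c_ic'_i)_i\big)=g_c(y)g_{c'}(y),$$
which is hypothesis 1.

Consider the two nonconstant maps $\mathbb P^1\to\mathbb P(V^*)$ given by the linear systems $(f_c)$ and $(g_c)$. By Lemma 6 their images have infinitely many common points. So both images are the same irreducible curve $\Gamma$. This curve spans $\mathbb P^{k-r-1}$, and therefore
$$\deg\Gamma\ge k-r-1>(k-1)/2.$$
For each map, its degree onto $\Gamma$ (including the inseparable degree) times $\deg\Gamma$ is at most $k-1$. Both maps are therefore birational onto $\Gamma$, and they differ by an automorphism of $\mathbb P^1$. After a Möbius transformation of the $Q_i$ they coincide, which is alignment.

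**Case II: $2r+2\le k\le3r+2$ and $n\ge(2r+1)^2+2$.** The space
$$W=\{u\in S_{k-2}:Xu,\,Zu\in F\}$$
has dimension at least $k-1-2r\ge1$. For $u\in W$, let $g_u$ and $g'_u$ represent in $B$ the words that $Xu$ and $Zu$ represent in $A$.

For $u,\tilde u\in W$, the form $g_ug'_{\tilde u}-g'_ug_{\tilde u}$ vanishes at all $n>2k-2$ points $Q_i$, so it is zero. We may therefore write
$$(g_u,g'_u)=m_u\cdot(\pi_1,\pi_0),$$
where $\pi_0,\pi_1$ are fixed, linearly independent forms of some degree $e$, and the forms $m_u$ have no common zero. The linear map $u\mapsto m_u\in S_{k-1-e}$ is injective, so $e\le2r+1$.

For every $u$ we have $Z(P_i)g_u(Q_i)=X(P_i)g'_u(Q_i)$. Hence all the pairs $(P_i,Q_i)$ lie on the curve
$$Z(P)\pi_1(Q)=X(P)\pi_0(Q)$$
of bidegree $(1,e)$ in $\mathbb P^1\times\mathbb P^1$. Its components are the graph $P=\pi(Q)$ of a nonconstant map and at most $e-1\le2r$ lines $Q=\text{const}$.

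Symmetrically, the pairs lie on a curve of bidegree $(e',1)$ with $e'\le2r+1$. Its components are the graph $Q=\pi'(P)$ of a nonconstant map and some lines $P=\text{const}$.

The intersection number of the two curves is $ee'+1<n$, so they share a component. The only possibility is that the two graphs coincide, so $\pi$ is a Möbius transformation. After applying it, $Q_i=P_i$ in at least $n-2r$ positions. The form $f_cg_{c'}-f_{c'}g_c$ vanishes at those points, and its degree is $2k-2\le6r+2<n-2r$. So it is zero. ∎

**Lemma 8.** Suppose $A$ and $B$ are aligned and $k\ge2r+2$. Then the conclusions of Theorem 4 hold. Moreover $A^\perp$ and $B^\perp$, with the same points, are aligned.

*Proof.* Write the common ratio $f_c/g_c$ in lowest terms as $a/b$, with $d=\deg a=\deg b$. Then $(f_c,g_c)=(au,bu)$, where $u$ ranges over a subspace $U\subseteq S_{k-1-d}$ of dimension $k-r$. In particular $d\le r$.

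Define formal linear combinations of points
$$\lambda_i=v_ia(P_i)[P_i]-w_ib(Q_i)[Q_i].\tag{4}$$
They act on $S_{k-1-d}$ by evaluation. Their common kernel is exactly $U$, so as functionals they span a space of dimension $r-d$. Recall that evaluations at any $k-d$ distinct points are independent on $S_{k-1-d}$.

Let $T$ be the union of the supports of the $\lambda_i$. We claim that $|T|\le2(r-d)$. Otherwise we could choose $r-d+1$ of the $\lambda_i$ successively, each involving a point not involved in the earlier ones. These are formally independent and involve at most $2(r-d)+2\le k-d$ points. They would then be independent as functionals, which is impossible.

Put $E=\{i:P_i\in T\text{ or }a(P_i)=0\}$, so that $|E|\le2r-d$. For $i\notin E$, the first term of (4) is nonzero and must cancel against the second. So $Q_i=P_i$ and $v_ia(P_i)=w_ib(P_i)$. This proves the first assertion.

For the duals, change coordinates so that all $P_i$ and $Q_i$ are finite. Put $G_A=\prod(X-P_i)$ and $G_B=\prod(X-Q_i)$. By the standard formula for the dual of a GRS code, a word $x\in A^\perp\cap B^\perp$ satisfies
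$$x_i=\frac{\varphi(P_i)}{v_iG_A'(P_i)}=\frac{\psi(Q_i)}{w_iG_B'(Q_i)},$$
where $\varphi,\psi\in K[X]_{<n-k}$ are its two representatives.

The combination $\sum x_i\lambda_i$ kills $S_{k-1-d}$, because $x$ is orthogonal to both codes. It is supported on $T$, and $|T|\le k-d$, so it is formally zero. Since $a\varphi$ and $b\psi$ have degree less than $n$, partial fractions give
$$\frac{a\varphi}{G_A}=\sum_i\frac{x_iv_ia(P_i)}{X-P_i}=\sum_i\frac{x_iw_ib(Q_i)}{X-Q_i}=\frac{b\psi}{G_B}.$$
Thus $\varphi/\psi$ is the same for all $x\ne0$, so the duals are aligned. ∎

*Proof of Theorem 4.* If $k\le n/2$, apply Lemmas 7 and 8. If $k>n/2$, note that $\dim(A^\perp\cap B^\perp)=(n-k)-r$. Lemma 7 aligns the duals, and Lemma 8 applied to the duals aligns $A$ and $B$. A second application of Lemma 8, now to $A$ and $B$, finishes the proof. ∎

## 4. Application to twisted codes

Let $A=\mathrm{ev}(K[X]_{<k})$, so that $P_i=(\alpha_i,1)$ and $v_i=1$. Then $A\cap C=\mathrm{ev}(F)$, where $F=\mathcal P\cap K[X]_{<k}$. This space corresponds to the left kernel of $L$, so it has dimension $k-r$. Also, $X^j\in F$ exactly when $j$ is a non-hook.

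Whenever $C$ is GRS, we apply Theorem 4 with $B=C$. Then $F=aU$, and $U$ is the common kernel of the $\lambda_i$ in (4).

### Proof of Theorem 1(a)

Suppose $C$ is GRS and $j,j+1$ are non-hooks. Then $a$ divides $X^jZ^{k-2-j}$. So we may take $a=X^sZ^{d-s}$, and $U$ contains $u_0X$ and $u_0Z$, where $u_0=X^jZ^{k-2-j}/a$ is a monomial. The equations $\lambda_i(u_0X)=\lambda_i(u_0Z)=0$ say that
$$\alpha_i^j\,(\alpha_i,1)=w_i\,b(Q_i)\,u_0(Q_i)\,Q_i\quad\text{in }K^2.$$
Therefore
$$\text{if }\alpha_i\ne0\text{ or }j=0,\quad\text{then}\quad Q_i=P_i,\quad w_ib(\alpha_i)=\alpha_i^s\ne0,\quad \lambda_i=0.\tag{5}$$

So $\lambda_i$ can be nonzero only if $\alpha_i=0$. In that case its support lies in $\{0,\infty\}$. Indeed, $u_0X$ vanishes at $0$ and nowhere outside $\{0,\infty\}$, while $\lambda_i(u_0X)=0$. Hence $U$ contains every monomial of $S_{k-1-d}$ except possibly the first and the last. Since $F=aU$, the non-hooks form an interval.

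Let $n'$ be the number of nonzero $\alpha_i$. By (5), the restriction of $C$ to these positions is $\mathrm{ev}(X^sb^{-1}K[X]_{<k})$. For $0\notin\alpha$ this proves the stated criterion, whose converse is clear.

It remains to prove $\tau\ge n'-k$. Suppose instead that every $p\in\mathcal P$ has degree at most $n'-2$.

- If the polynomial $b$ has a root $\beta\in K$, take $g=b/(X-\beta)\in K[X]_{<k}$. We obtain $p\in\mathcal P$ such that $(X-\beta)p-X^s$ has $n'$ roots and degree less than $n'$. So $X-\beta$ divides $X^s$, contradicting the coprimality of $a$ and $b$.
- If $b$ is constant, then $\mathcal P=X^sK[X]_{<k}$, because both spaces consist of polynomials of degree less than $n'$. Since $p_0(0)=1$, we get $s=0$ and $L=0$, a contradiction. ∎

### Proof of Theorem 1(b)

Sufficiency is clear, so suppose $C$ is GRS. The words $(\lambda_i(u))_i$, for $u\in S_{k-1-d}$, form a subspace of $A+C$ of dimension $r-d$ that is supported on $E$.

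Every word of $A+C$ is the evaluation of a polynomial of degree at most $k-1+\tau\le n-1-2r$. So every nonzero word of $A+C$ has weight greater than $2r\ge|E|$. It follows that $d=r$, and hence $|E|\le r$.

For $g\in K[X]_{<k}$, let $p\in\mathcal P$ represent the word $(w_ig(Q_i))_i$. The polynomial $bp-ag$ vanishes at $\alpha_i$ for all $i\notin E$, and it has degree at most $n-1-r$. So $bp=ag$.

Taking $g=1$ shows that $b$ divides $a$ in $K[X]$, so $b$ is constant. Thus $\mathcal P=aK[X]_{<k}$. We have $\deg a=r$ because $\dim F=k-r$. Finally, $a$ has no root in $\alpha$, because no coordinate of a GRS code is identically zero. ∎

### Proof of Theorem 1(c)

Let $q>n$ be prime, let $\mathcal E\subseteq\{0,\dots,n-1\}$ have $k$ elements, and put $\mathcal P=\langle(X+1)^e:e\in\mathcal E\rangle$. The determinant of the matrix $\big(\binom ej\big)_{e\in\mathcal E,\,0\le j<k}$ is a Vandermonde determinant divided by $\prod_{j<k}j!$, so it is nonzero in $\mathbb F_q$.

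Truncation modulo $X^k$ is therefore a bijection from $\mathcal P$ to $K[X]_{<k}$. This means that $\mathcal P$ is a space of twisted polynomials. Its rank is $\#\{e\in\mathcal E:e\ge k\}$, and $k-1+\tau=\max\mathcal E$. Write $x_i=\alpha_i+1$.

*First example.* Take $k=3r+2$, $n=6r+4$ and $q\equiv1\pmod n$. Let the $x_i$ be the $n$-th roots of unity, and let
$$\mathcal E=\{(1+3j)\bmod n:0\le j<k\}=\{0,3,\dots,3r\}\cup\{1,4,\dots,6r+1\}.$$
Then $C=\{(x_ig(x_i^3))_i:\deg g<k\}$, which is GRS because $\gcd(3,n)=1$. The rank is $r$, and $0,1$ are non-hooks. But $\tau=3r=n-k-2$, so (a) fails.

*Second example.* Take $k=2r+1$, any $n\ge6r+1$, a prime $q>2n$, $x_i=i$ and $\mathcal E=\{0,2,\dots,4r\}$. Then $C$ is the Reed–Solomon code on the distinct points $x_i^2$. The rank is $r$, and $\tau=2r\le n-k-2r$. But $1\in\mathcal P$, so (b) fails. ∎

### Proof of Theorem 3

Here $r=1$, condition $(\star_1)$ holds, and there are two consecutive non-hooks. By Theorem 1(a), $C$ can be GRS only if $h\in\{0,k-1\}$.

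**The cases $h=k-1$, and $h=0$ with $0\notin\alpha$.** Put $s=0$ in the first case and $s=1$ in the second. Suppose $C$ is GRS. By (5), using $j=0$ in the first case, every $\lambda_i$ vanishes. So $d=1$, with $a=Z$ or $a=X$ respectively.

The polynomial $b$ is nonconstant. In the first case this follows from coprimality. In the second it holds because $\mathcal P\ne XK[X]_{<k}$. Hence $C$ is GRS if and only if
$$C=\mathrm{ev}\big(X^s(X-\beta)^{-1}K[X]_{<k}\big)\quad\text{for some }\beta\text{ with }G(\beta)\ne0.$$

The right side contains $\mathrm{ev}(X^j)$ for every non-hook $j$. So equality means that $G$ divides $(X-\beta)p_h-X^sg$ for some $g\in K[X]_{<k}$. This polynomial has degree exactly $k+t\le n$. The condition is therefore that $t=n-k$ and
$$\eta G=(X-\beta)(X^h+\eta X^{n-1})-X^sg.$$
The term $X^sg$ accounts freely for the coefficients in degrees $s,\dots,s+k-1$. Comparing the other coefficients gives $\beta=\sigma$ and exactly the stated conditions.

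**The case $h=0$ with $0\in\alpha$.** Here $F=XS_{k-2}$. If $C$ is GRS, then either $d=1$ and $a=X$, or $d=0$. By (5) the punctured code has the stated form, where for $d=0$ we write $1=X/X$.

Conversely, suppose the punctured code has that form. It has dimension $k$, so puncturing is injective and the words of $C$ are parametrized by $g\in S_{k-1}$. Regard $b$ as an element of $S_1$. The words in $\mathrm{ev}(F)$ correspond to $g\in bS_{k-2}$.

The coordinate at $0$ is thus a nonzero functional of $g$ that kills $bS_{k-2}$. So it is a nonzero multiple of evaluation at the zero of $b$ in $\mathbb P^1$. That point differs from every nonzero $\alpha_i$, so $C$ is GRS. ∎

### Proof of Corollary 5

Use the equivalence to identify the two twisted codes. Their underlying Reed–Solomon codes become GRS codes whose intersection has dimension at least $k-r_1-r_2$. Theorem 4 gives the required Möbius transformation. It maps at least three $\mathbb F_q$-points to $\mathbb F_q$-points, so it lies in $\mathrm{PGL}_2(\mathbb F_q)$.

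By [1, §IV-B and §IV-C], a single-twist code with $t=1$ is MDS in each of these cases:

- $h=0$, and $\alpha$ lies in a subgroup of $\mathbb F_q^*$ that does not contain $(-1)^k/\eta$;
- $h=k-1$, and $\alpha$ lies in an additive subgroup that does not contain $1/\eta$.

Take a subgroup of index two, multiplicative for odd $q$ and additive for even $q$. It has $\lfloor q/2\rfloor$ elements, and we obtain one MDS code for each of its $n$-subsets. All these codes are non-GRS by Corollary 2.

Since $(\star_2)$ holds, the evaluation sets in one equivalence class arise from a fixed set by applying an element of $\mathrm{PGL}_2(\mathbb F_q)$, deleting four points and adding four points. There are at most $q^3\cdot q^4\cdot q^4$ such sets. ∎

**Scope.** Theorem 1(c) shows that both bounds on $\kappa$ are optimal. I do not claim that the length bound $(2r+1)^2+2$ is optimal for $r\ge2$. The results of [1–5] also cover some special families outside $(\star_r)$, for instance with $\kappa=3$, and those cases are not superseded here.
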